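\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}

\begin{document}
\title[Remark about Lott's Scalar Curvature Inequality]
{Remark about Lott's Scalar Curvature Inequality for Riemannian Submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Lott's lower bound for the modified scalar curvature
of the base of a Riemannian submersion. The proof starts from the definition
of curvature, and uses neither O'Neill's formulas nor differentiation of fiber
integrals. It shows that the bound already holds before one averages over the
fiber.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of O'Neill, the base of a Riemannian submersion inherits any lower
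sectional curvature bound from the total space \cite[Chapter 9]{Besse}. Lott
found counterparts for Ricci curvature \cite[Theorem 2]{Lott03} and for scalar
curvature \cite[Theorem 1.4]{Lott07}, in which the curvature of the base is
modified by the pushforward measure. He applied both to collapsing with bounded
curvature. The purpose of this note is to give a simpler proof of the scalar
curvature inequality.

Consider a Riemannian manifold with a measure $\phi \, \dvol$, where $\phi$ is
smooth and positive, and write $\nabla^2$ for the Laplacian. In terms of
$\ln \phi$, the modified scalar curvatures of Perelman
\cite[Section 1.3]{Perelman} and Lott \cite{Lott07} are
\begin{equation} \label{defs}
R_\infty = R - 2 \, \nabla^2 \ln \phi - |\nabla \ln \phi|^2, \qquad
R_q = R_\infty - \frac{1}{q} \, |\nabla \ln \phi|^2 \quad (0 < q < \infty).
\end{equation}

Throughout, $p : M \rightarrow B$ is a Riemannian submersion with compact
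fiber $F$, and $\phi^M$ is a smooth positive weight on $M$. The fibers and the
base carry the weights
\begin{equation} \label{weights}
\phi^F = \phi^M \big|_F, \qquad \phi^B = \int_F \phi^M \, \dvol_F,
\end{equation}
so that $\phi^B \, \dvol_B$ is the pushforward of $\phi^M \, \dvol_M$.
A superscript indicates the weighted manifold on which a quantity is computed,
and functions on $B$ are identified with their pullbacks to $M$.
The horizontal lifts of a smooth curve in $B$ define a diffeomorphism between
the fibers over its endpoints, called fiber transport. Lott's hypothesis is
\begin{equation} \label{hyp}
\text{each fiber transport preserves $\phi^F \, \dvol_F$ up to a constant
factor.}
\end{equation}

Choose a local orthonormal frame $\{e_\alpha\}$ on $B$, and use the same
symbols for its horizontal lift. Add vertical fields $\{e_i\}$ to obtain a
local orthonormal frame on $M$.

\begin{theorem} \label{pointwise}
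If \eqref{hyp} holds then, on the domain of this frame,
\begin{equation} \label{identity}
R^B_\infty = R^M_\infty - R^F_\infty +
\sum_{i, \alpha} |\nabla_{e_i} e_\alpha|^2.
\end{equation}
\end{theorem}

Lott's theorem follows by averaging and the Cauchy--Schwarz inequality.

\begin{theorem}[{\cite[Theorem 1.4]{Lott07}}] \label{main}
Assume \eqref{hyp}. \\
1. At every point of $B$,
\begin{equation} \label{part1}
R^B_\infty \ge \frac{\int_F (R^M_\infty - R^F_\infty) \, \phi^M \, \dvol_F}
{\int_F \phi^M \, \dvol_F}.
\end{equation}
2. If $\phi^M = 1$ and $q = \dim(F) > 0$ then at every point of $B$,
\begin{equation} \label{part2}
R^B_q \ge \frac{\int_F (R^M - R^F) \, \dvol_F}{\vol(F)}.
\end{equation}
\end{theorem}

The proof in \cite{Lott07}, which is the only earlier one that we know, has
three inputs. They are O'Neill's formula for $R^M$, a formula from
\cite{Lott03} for the Hessian of the fiber integral $\phi^B$, and a splitting
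of the Laplacian of $M$. Each contains terms in the mean curvature of the
fibers, and a calculation shows that these terms cancel. We need none of the
three. Instead we write $R_\infty$ so that the measure enters only through the
divergences of the frame fields. Under \eqref{hyp}, these divergences are the
same on $M$ as on $B$ or $F$. This accounts for all of the second derivatives
at once. The remaining terms are handled by the fact that
$xy + yz + zx = -x^2$ when $x + y = 0$.

In the notation of \cite{Besse}, the sum in \eqref{identity} is
$|A|^2 + |T|^2$. The fiber integral of \eqref{identity} is in
\cite[Section 2]{Lott07}, and \eqref{identity} itself can also be extracted
from O'Neill's formula, so our contribution is the argument rather than the
identity. The frame formula \eqref{frame}, which we prove below, is classical
when $\phi = 1$. Versions of it are in \cite[Proposition 1]{Lott25} and
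\cite[Theorem 2.3]{Nguyen}, and the latter paper also expands it along an
orthogonal splitting of the tangent bundle. The device of absorbing a weight
into the divergences of a frame is used for the dilaton in double field theory
\cite{GMNP,HK}.

\section{Proof of Theorem \ref{pointwise}}

We begin with any Riemannian manifold, any weight $\phi = e^u$ and any local
orthonormal frame $\{e_a\}$. Put
$\Gamma_{abc} = \langle \nabla_{e_a} e_b, e_c \rangle$, which is skew in $b$
and $c$. Let $d_a$ be the divergence of $e_a$ with respect to $\phi \, \dvol$,
i.e.\ the derivative at time zero of the Jacobian of its flow for this measure.
Thus
\begin{equation} \label{div}
d_a = h_a + e_a u, \qquad \text{where } h_a = \Div e_a = \sum_b \Gamma_{bab}.
\end{equation}
We claim that
\begin{equation} \label{frame}
R_\infty = Q - \sum_a \left( 2 \, e_a d_a + d_a^2 \right), \qquad
\text{where } Q = \sum_{a,b,c} \Gamma_{abc} \Gamma_{bca}.
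\end{equation}
Indeed, with all indices summed, the definition of curvature gives
\begin{align*}
R & = \left\langle \nabla_{e_a} \nabla_{e_b} e_b -
\nabla_{e_b} \nabla_{e_a} e_b - \nabla_{[e_a, e_b]} e_b, \, e_a
\right\rangle \\
& = (e_a \Gamma_{bba} + \Gamma_{bbc} \Gamma_{aca})
- (e_b \Gamma_{aba} + \Gamma_{abc} \Gamma_{bca})
+ (\Gamma_{cab} \Gamma_{abc} + \Gamma_{cba} \Gamma_{bac}) \\
& = - (e_a h_a + h_c^2) - (e_b h_b + Q) + 2Q.
\end{align*}
This is \eqref{frame} for $\phi = 1$. Since
$\nabla^2 u = \sum_a (e_a e_a u + h_a \, e_a u)$, replacing $h_a$ by
$h_a + e_a u$ adds $2 \, \nabla^2 u + |\nabla u|^2$ to
$\sum_a (2 \, e_a h_a + h_a^2)$. The claim follows from \eqref{defs}.

Now apply \eqref{frame} to $M$, $B$ and $F$, with the frames
$\{e_\alpha, e_i\}$, $\{e_\alpha\}$ and $\{e_i\}$. We first compare the
divergences. By \eqref{weights}, $\nu = (\phi^B)^{-1} \phi^F \, \dvol_F$ has
mass one on each fiber, so \eqref{hyp} says that fiber transport preserves
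$\nu$ exactly. We have
\begin{equation*}
\phi^M \, \dvol_M = \nu \otimes p^* (\phi^B \, \dvol_B).
\end{equation*}
The local flow of each frame field covers a flow on $B$, so its differential is
block triangular. Its Jacobian for $\phi^M \, \dvol_M$ is therefore the product
of its fiberwise Jacobian for $\nu$ and the Jacobian of the base flow for
$\phi^B \, \dvol_B$. For $e_\alpha$ the first factor is one, since the flow
acts by fiber transport. For $e_i$ the second factor is one, since the base
flow is the identity. As $\phi^B$ is constant on each fiber, we obtain
\begin{equation} \label{same}
d^M_\alpha = d^B_\alpha, \qquad d^M_i = d^F_i.
\end{equation}

We next compare the sums $Q$. Since Lie brackets are natural, $[e_\alpha,
e_\beta]$ projects to the corresponding bracket on $B$, and $[e_i, e_b]$ is
vertical for every index $b$. By the Koszul formula, the $\Gamma_{abc}$ with
three horizontal indices are those of $B$, and the $\Gamma_{abc}$ with three
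vertical indices are those of $F$. These triples contribute $Q^B + Q^F$ to
$Q^M$.

Every other triple is a cyclic permutation of exactly one triple
$(i, b, \alpha)$, with $i$ vertical, $\alpha$ horizontal and $b$ arbitrary. Put
$x = \Gamma_{i b \alpha}$, $y = \Gamma_{b \alpha i}$ and
$z = \Gamma_{\alpha i b}$. Then
$x + y = \langle [e_i, e_b], e_\alpha \rangle = 0$, so the three cyclic
permutations together contribute
\begin{equation*}
xy + yz + zx = - x^2 = - \langle \nabla_{e_i} e_\alpha, e_b \rangle^2.
\end{equation*}
Summing over $i$, $b$ and $\alpha$ gives
\begin{equation} \label{quad}
Q^M = Q^B + Q^F - \sum_{i, \alpha} |\nabla_{e_i} e_\alpha|^2.
\end{equation}
Substituting \eqref{same} and \eqref{quad} into \eqref{frame} proves
Theorem \ref{pointwise}.

\section{Proof of Theorem \ref{main}}

By Theorem \ref{pointwise}, $R^B_\infty \ge R^M_\infty - R^F_\infty$ at every
point of $M$. Integrating over a fiber against $\nu$ gives \eqref{part1}.

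If $\phi^M = 1$ then by \eqref{div}, after the common terms
$\Gamma_{\beta \alpha \beta}$ are cancelled, the equation
$d^B_\alpha = d^M_\alpha$ reads
\begin{equation*}
e_\alpha \ln \phi^B = \sum_{i=1}^q \langle \nabla_{e_i} e_\alpha, e_i \rangle.
\end{equation*}
The Cauchy--Schwarz inequality gives
$\frac{1}{q} |\nabla \ln \phi^B|^2 \le
\sum_{i, \alpha} |\nabla_{e_i} e_\alpha|^2$. From \eqref{defs} and
\eqref{identity}, it follows that $R^B_q \ge R^M - R^F$ at every point of $M$.
Integrating against $\nu$ gives \eqref{part2}, and Theorem \ref{main} is
proved.

\begin{thebibliography}{9}

\bibitem{Besse} A. Besse, \emph{Einstein Manifolds}, Springer, Berlin (1987).

\bibitem{GMNP} D. Geissb\"uhler, D. Marqu\'es, C. N\'u\~nez and V. Penas,
``Exploring double field theory'', J. High Energy Phys. 06 (2013), 101.

\bibitem{HK} O. Hohm and S. K. Kwak, ``Frame-like geometry of double field
theory'', arXiv:1011.4101 (2010).

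\bibitem{Lott03} J. Lott, ``Some geometric properties of the
Bakry-\'Emery-Ricci tensor'', Comment. Math. Helv. 78 (2003), 865--883.

\bibitem{Lott07} J. Lott, ``Remark about scalar curvature and Riemannian
submersions'', Proc. Amer. Math. Soc. 135 (2007), 3375--3381. Numbering as in
arXiv:math/0504421.

\bibitem{Lott25} J. Lott, ``Scalar curvature and Dirac operator for some
singular spaces'', arXiv:2511.16064 (2025).

\bibitem{Nguyen} K. Nguyen, ``Scalar curvature under the collapse of metric'',
arXiv:2210.16163 (2022).

\bibitem{Perelman} G. Perelman, ``The entropy formula for the Ricci flow and
its geometric applications'', arXiv:math/0211159 (2002).

\end{thebibliography}

\end{document}
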